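\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pa}{\partial}

\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{theo}[pro]{Theorem}
\newenvironment{rem}
{\par\medskip\refstepcounter{pro}\noindent{\bf Remark \thepro\ }}
{\hfill$\square$\par\medskip}
\newenvironment{prf}[1][Proof]
{\par\medskip\noindent\textbf{#1}\par\smallskip\noindent\ignorespaces}
{\hfill$\blacksquare$\par\medskip}

\title{A short proof of the persistence bounds\\ for a model of speculative bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gadat, Miclo and Panloup modeled speculative prices by a degenerate planar Gaussian diffusion turning at frequency $\omega$. They proved that the tail of the return time to the equilibrium price lies between two exponentials with rates proportional to $\omega$. We give a short proof of their theorem. The lower bound, which was the difficult half, follows from a Cameron--Martin shift and from It\^o's formula applied to a linear form times a Gaussian. The argument covers a larger range of parameters and gives an explicit prefactor. We also observe that the rate in the upper bound is never sharp.
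\end{abstract}

{\small
\noindent\textbf{Keywords}: Speculative bubble; Persistence rate; Gaussian process; Damped oscillator.

\smallskip
\noindent\textbf{MSC2020}: 60J70, 60G15, 60J60.
\par}

\section{Introduction}

A price which is pulled toward a fundamental value, while investors extrapolate its recent trend, tends to oscillate. One may then ask how long it can stay above that value. Gadat, Miclo and Panloup \cite{GMP} answered this question for a linear model, and the aim of this note is to prove their main theorem by a much shorter route. All references to \cite{GMP}, and all comparisons with it, concern the preprint of September 2013.

\subsection{The model}

Let $a,b,c>0$ and let $B$ be a standard real Brownian motion. In \cite{GMP}, the deviation $X$ of the price from equilibrium follows
\[
dX_t=-aX_t\,dt+\Big(b\int_0^te^{-b(t-s)}\,dX_s\Big)dt+c\,dB_t .
\]
The three terms represent mean reversion, trend following and noise. With $Y_t:=b\int_0^te^{-b(t-s)}dX_s-bX_t$, the pair $Z:=(X,Y)$ solves
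\begin{equation}\label{eds}
dZ_t=AZ_t\,dt+C\,dB_t,\qquad
A:=\begin{pmatrix}b-a&1\\-b^2&-b\end{pmatrix},\qquad
C:=\begin{pmatrix}c\\0\end{pmatrix}.
\end{equation}
We work with \eqref{eds}, started in the half-plane $D:=\{(x,y)\in\RR^2: x>0\}$. A subscript on $\PP$ indicates the initial point or the initial law. The matrix $A$ has trace $-a$ and determinant $ab$. Hence for $a<4b$ its eigenvalues are $-a/2\pm i\omega$, where
\[
\omega:=\sqrt{ab-a^2/4}.
\]
The return time to equilibrium is $\tau:=\inf\{t\ge0: X_t=0\}$.

\subsection{Results}

\begin{theo}\label{T1}
Let $0<a<4b$ and $c>0$.

\noindent(i) For all $(x_0,y_0)\in D$ and $t\ge0$,
\[
\PP_{(x_0,y_0)}[\tau>t]\le2\exp\Big(-\frac{\ln 2}{\pi}\,\omega t\Big).
\]
(ii) Assume in addition that $a\le b$, and put $k:=\sqrt{ab}-a/2>0$. For all $(x_0,y_0)\in D$ and $t\ge0$,
\[
\PP_{(x_0,y_0)}[\tau>t]\ge\epsilon(x_0,y_0)\,e^{-4\omega t},
\]
where
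\[
\epsilon(x_0,y_0):=\frac{kx_0^2}{c^2}\exp\Big(-\frac{2kx_0^2}{c^2}-\frac{y_0^2}{2bc^2}\Big).
\]
For every probability measure $m_0$ on $D$, the same bound holds under $\PP_{m_0}$ with the constant $\epsilon(m_0):=\int\epsilon\,dm_0>0$.
\end{theo}

This contains Theorem 4 of \cite{GMP}, where (ii) is stated under the stronger assumption $(1+1/\sqrt2)a\le b$ and with unspecified constants $\epsilon$.

The proof of (i) in \cite{GMP} is already short, and we only rephrase it. The difficulty lies in (ii). There the process is first reduced to a rotating normal form, and its generator is written in polar coordinates. A subsolution of the Dirichlet eigenvalue problem is then glued together from two pieces on an angular sector. Finally, the support theorem and a construction of controlled trajectories handle the starting points outside the sector. A second proof, through small-time bridges, gives no explicit rate \cite[Section 4.2]{GMP}. We know of no other proof.

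We keep from \cite[Section 3.2]{GMP} the use of a bounded subsolution with a Gaussian factor. The rest is replaced by two observations.
\begin{itemize}
\item Changing $y_0$ amounts to adding a square-integrable deterministic drift to $B$. So it is enough to treat $y_0=0$, and no control argument is needed.
\item When $y_0=0$, the price stays positive as long as a suitable linear function $W$ of $Z$ does. So the subsolution has to vanish on a single line, and $W$ times a Gaussian will do.
\end{itemize}
The tools behind these observations are standard. Combining the Cameron--Martin formula with H\"older's inequality to remove a drift in a persistence problem goes back at least to Aurzada and Dereich \cite{AD}. Keeping a function $U$ positive by keeping $\dot U+\beta U$ positive is the principle of exponential barrier functions in control theory \cite{NS}. The only results used below without proof are It\^o's formula and the Cameron--Martin formula.

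Section \ref{pre} makes the two observations precise. Theorem \ref{T1} is proved in Section \ref{est}, whose remarks contain some refinements that the proof does not use.

\section{Preliminaries and simplifications}\label{pre}

\subsection{Reduction to $y_0=0$}

We recall the Cameron--Martin formula \cite[Chapter VIII]{RY}. If $h\in L^2([0,t])$ is deterministic and
\[
R:=\exp\Big(-\int_0^th(s)\,dB_s-\frac12\|h\|_2^2\Big),
\]
then $\widetilde B_s:=B_s+\int_0^sh(r)\,dr$ is a Brownian motion on $[0,t]$ under the probability $R\cdot\PP$.

\begin{lem}\label{shift}
For all $(x_0,y_0)\in D$, $t\ge0$ and $p>1$,
\[
\PP_{(x_0,y_0)}[\tau>t]\ge\exp\Big(-\frac{p}{p-1}\,\frac{y_0^2}{4bc^2}\Big)\,\PP_{(x_0,0)}[\tau>t]^p .
\]
\end{lem}

\begin{prf}
Take $h(s):=y_0e^{-bs}/c$, so that $\|h\|_2^2\le y_0^2/(2bc^2)$. If $(X,Y)$ solves \eqref{eds} from $(x_0,y_0)$, then $(X_s,Y_s-y_0e^{-bs})$ solves \eqref{eds} from $(x_0,0)$, with $\widetilde B$ in place of $B$. The two solutions have the same first coordinate, hence the same $\tau$. With $p':=p/(p-1)$, H\"older's inequality gives
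\[
\PP_{(x_0,0)}[\tau>t]=\EE_{(x_0,y_0)}\big[R\,\mathbf 1_{\{\tau>t\}}\big]
\le\EE[R^{p'}]^{1/p'}\,\PP_{(x_0,y_0)}[\tau>t]^{1/p}.
\]
Since $\ln R$ is Gaussian, $\EE[R^{p'}]^{1/p'}=\exp\big(\|h\|_2^2/(2(p-1))\big)$. Raising the inequality to the power $p$ proves the lemma.
\end{prf}

\subsection{Reduction to a noisy oscillator}

Put $U:=-Y/b^2$ and $V:=X-bU$. Then \eqref{eds} becomes
\[
dU_t=V_t\,dt,\qquad dV_t=-(aV_t+abU_t)\,dt+c\,dB_t .
\]
This is a harmonic oscillator with friction $a$, whose generator is
\[
L=v\,\pa_u-(av+abu)\,\pa_v+\frac{c^2}{2}\,\pa_v^2 .
\]
The initial point $(x_0,0)$ corresponds to $(U_0,V_0)=(0,x_0)$. For $\beta>0$, define
\[
W:=V+\beta U,\qquad\sigma:=\inf\{t\ge0: W_t=0\}.
\]

\begin{lem}\label{pos}
If $\beta\le b$, $x_0>0$ and $y_0=0$, then $\sigma\le\tau$.
\end{lem}

\begin{prf}
Since $\dot U+\beta U=W$ and $U_0=0$, we have
\[
X_t=W_t+(b-\beta)U_t=W_t+(b-\beta)\int_0^te^{-\beta(t-s)}W_s\,ds .
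\]
As $W_0=x_0>0$, the right-hand side is positive for all $t<\sigma$.
\end{prf}

\section{Tail estimates for the return time}\label{est}

\subsection{Upper bound}

As in \cite[Section 3.1.1]{GMP}, we look at the process at multiples of the half-period.

\begin{prf}[Proof of Theorem \ref{T1}(i)]
Let $T:=\pi/\omega$ and $q:=e^{-aT/2}$. Both eigenvalues of the diagonalizable matrix $e^{TA}$ are equal to $-q$, so $e^{TA}=-q\,\mathrm{Id}$. Solving \eqref{eds} on $[(n-1)T,nT]$ therefore gives
\[
\xi_n:=X_{nT}+qX_{(n-1)T}=\int_{(n-1)T}^{nT}\big(e^{(nT-s)A}C\big)_1\,dB_s,\qquad n\ge1,
\]
where the subscript $1$ denotes the first coordinate. The $\xi_n$ are thus i.i.d.\ centered Gaussian variables, and they are non-degenerate because $C_1=c\neq0$. On $\{\tau>nT\}$, all of $\xi_1,\dots,\xi_n$ are positive. Hence
\[
\PP_{(x_0,y_0)}[\tau>t]\le2^{-\lfloor t/T\rfloor}\le2\cdot2^{-t/T},
\]
which is the announced bound.
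\end{prf}

\begin{rem}\label{notsharp}
On the basis of simulations, it is conjectured in \cite[Section 6]{GMP} that the persistence rate equals $\omega\ln2/\pi$. This fails for all $0<a<4b$. Indeed, on $\{\tau>3T\}$ we have not only $\xi_1,\xi_2,\xi_3>0$, but also
\[
\xi_3-q\xi_2+q^2\xi_1=X_{3T}+q^3X_0>0 .
\]
The last condition excludes a non-empty open part of the positive octant, so the four inequalities hold together with a probability $\theta<1/8$. Applying this to disjoint blocks of three indices gives $\PP_{(x_0,y_0)}[\tau>3nT]\le\theta^n$, uniformly on $D$. The decay rate is therefore at least $\ln(1/\theta)/(3T)>\omega\ln2/\pi$.

Sampling a noisy oscillator at half-periods already appears in \cite[Section VI]{EBM}. Linear combinations with nonnegative coefficients are used to bound persistence probabilities of autoregressive sequences in \cite[Section 3.1]{DDY}.
\end{rem}

\subsection{Lower bound}

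Assume that $a\le b$, and set
\[
\beta:=\sqrt{ab}\in[a,b],\qquad k:=\beta-\frac a2>0,\qquad\lambda:=\beta+k .
\]
Then
\begin{equation}\label{rate}
\lambda<2\omega,\qquad\text{because}\qquad4\omega^2-\lambda^2=a\Big(2\beta-\frac{5a}{4}\Big)>0 .
\end{equation}

\begin{pro}\label{key}
For all $x_0>0$ and $t\ge0$,
\[
\PP_{(x_0,0)}[\tau>t]\ge\frac{\sqrt k\,x_0}{c}\,e^{-kx_0^2/c^2}\,e^{-\lambda t}.
\]
\end{pro}

\begin{prf}
Consider $f:=wg$, where
\[
w(u,v):=v+\beta u,\qquad g(u,v):=\exp\Big(-\frac{k}{c^2}\,(v^2+abu^2)\Big).
\]
The functions $f$ and $\pa_vf$ are bounded. More precisely, with $r^2:=v^2+\beta^2u^2$, we have $f\le\sqrt2\,re^{-kr^2/c^2}\le c/\sqrt k$. Direct differentiation gives
\[
Lw=(\beta-a)v-abu,\qquad c^2\,\pa_vg=-2kvg,\qquad Lg=\Big(\frac{2k(k+a)}{c^2}\,v^2-k\Big)g .
\]
Since $Lf=gLw+c^2\pa_vg+wLg$, it follows that
\begin{equation}\label{Lf}
Lf=\big[(\beta-a-2k)v-abu\big]\,g+\Big(\frac{2k(k+a)}{c^2}\,v^2-k\Big)f .
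\end{equation}
By the choice of $\beta$ and $k$, the square bracket equals $-\beta w$, and $k(k+a)=\omega^2$. Therefore
\[
Lf+\lambda f=\frac{2\omega^2v^2}{c^2}\,f\ \ge\ 0\qquad\text{on }\{w\ge0\}.
\]
Apply It\^o's formula to $e^{\lambda s}f(U_s,V_s)$ on $[0,t\wedge\sigma]$, where $W\ge0$. The drift is nonnegative, and the stochastic integral has mean zero because $\pa_vf$ is bounded. As $f$ vanishes on $\{w=0\}$, we obtain
\[
x_0e^{-kx_0^2/c^2}=f(0,x_0)\le\EE_{(x_0,0)}\big[e^{\lambda(t\wedge\sigma)}f(U_{t\wedge\sigma},V_{t\wedge\sigma})\big]
\le\frac{c}{\sqrt k}\,e^{\lambda t}\,\PP_{(x_0,0)}[\sigma>t].
\]
Lemma \ref{pos} concludes the proof.
\end{prf}

\begin{prf}[Proof of Theorem \ref{T1}(ii)]
Lemma \ref{shift} with $p=2$, Proposition \ref{key} and \eqref{rate} give
\[
\PP_{(x_0,y_0)}[\tau>t]\ge\epsilon(x_0,y_0)\,e^{-2\lambda t}\ge\epsilon(x_0,y_0)\,e^{-4\omega t}.
\]
The function $\epsilon$ is continuous and positive on $D$, and integrating against $m_0$ gives the last assertion.
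\end{prf}

\begin{rem}
The function $f$ has a simple interpretation. The Doob transform by $g$ raises the friction from $a$ to $a+2k=2\sqrt{ab}$, which is the critical damping. The transformed oscillator no longer turns, and for it $W$ solves the one-dimensional equation $dW_t=-\beta W_t\,dt+c\,dB_t$. The first Dirichlet eigenfunction of this Ornstein--Uhlenbeck process on the half-line is $w$.
\end{rem}

\begin{rem}\label{better}
The same computation gives better rates. Let $a<4b$, take any $\beta\in(0,b]$, and put $k:=(\beta+ab/\beta-a)/2$. This number is positive, since $\beta+ab/\beta\ge2\sqrt{ab}>a$. Identity \eqref{Lf} holds for all $\beta$ and $k$, and its square bracket now equals $-(ab/\beta)w$. So the proof of Proposition \ref{key} applies, with another prefactor and with $\lambda$ replaced by
\[
\lambda_\beta:=k+\frac{ab}{\beta}=\frac12\Big(\beta+\frac{3ab}{\beta}-a\Big).
\]
Using Lemma \ref{shift}, integrating against any initial law $m_0$ on $D$ and then letting $p$ decrease to $1$, we get
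\[
\limsup_{t\to\infty}-\frac1t\ln\PP_{m_0}[\tau>t]\le\lambda_\beta .
\]
If $b\ge3a$, the choice $\beta=\sqrt{3ab}$ gives $3\omega^2-\lambda_\beta^2=a(\sqrt{3ab}-a)>0$. If $a\le b\le3a$, the choice $\beta=b$ gives $3\omega^2-\lambda_\beta^2=(b-a)(7a-b)/4\ge0$. The decay rate is thus at most $\sqrt3\,\omega$ whenever $a\le b$.
\end{rem}

\section{Conclusion}

The lower bound of \cite{GMP} reduces to the single identity \eqref{Lf}, once the initial memory $y_0$ has been absorbed into the noise and the price has been replaced by $W$. The persistence rate $\lambda_0(D)$ of \cite{GMP} is the parameter of the exponential law of $\tau$ under the quasi-stationary distribution constructed there. By Remarks \ref{notsharp} and \ref{better}, it satisfies
\[
\frac{\ln2}{\pi}\,\omega<\lambda_0(D)\le\sqrt3\,\omega\qquad\text{for }0<a\le b .
\]
We do not know its exact value.

\begin{thebibliography}{9}

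\bibitem{AD}
F.~Aurzada and S.~Dereich.
Universality of the asymptotics of the one-sided exit problem for integrated processes.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49:236--251, 2013.

\bibitem{DDY}
A.~Dembo, J.~Ding and J.~Yan.
Persistence versus stability for auto-regressive processes.
arXiv:1906.00473, 2019.

\bibitem{EBM}
G.~C.~M.~A. Ehrhardt, A.~J. Bray and S.~N. Majumdar.
Persistence of a continuous stochastic process with discrete-time sampling: non-Markov processes.
arXiv:cond-mat/0112132, 2001.

\bibitem{GMP}
S.~Gadat, L.~Miclo and F.~Panloup.
A stochastic model for speculative bubbles.
arXiv:1309.6287, 2013.
Journal version: A stochastic model for speculative dynamics, \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 12(1), 2015.

\bibitem{NS}
Q.~Nguyen and K.~Sreenath.
Exponential control barrier functions for enforcing high relative-degree safety-critical constraints.
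In \emph{Proceedings of the American Control Conference}, 2016.

\bibitem{RY}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}.
Springer, third edition, 1999.

\end{thebibliography}

\end{document}
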